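\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{The existence of $q$-analogs of group divisible designs in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\noindent\end{trivlist}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}

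\begin{document}
\maketitle

\begin{abstract}
Buratti, Kiermaier, Kurz, Naki\'c and Wassermann gave necessary conditions for the
existence of a $(v,g,k,\lambda)_q$ group divisible design and constructed an infinite
series on the Desarguesian spread. We prove that their conditions are sufficient as soon
as $v$ is large in terms of $q$ and $k$. This holds for simple designs on the Desarguesian
spread, for every group dimension $g$, and for every index $\lambda$ up to that of the
complete design.

For $2\le g<k$ the answer depends on the spread. The factor $q^{k-g}$ of $\lambda$, which
suffices for the Desarguesian spread, has to be replaced by $q^{2(k-g)}$ if the spread is
arbitrary, and this exponent is best possible.
\end{abstract}

\section{Introduction}

Subspace designs, the $q$-analogs of combinatorial designs, have been studied since the
1970s. For a long time only special constructions were available, and the first nontrivial
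$q$-Steiner system of strength two was published in 2016~\cite{BEOVW}. Keevash, Sah and
Sawhney~\cite{KSS} then proved that for fixed $q,t,k,\lambda$ and large $v$, the usual
divisibility conditions guarantee a $t$-$(v,k,\lambda)_q$ subspace design. Here we treat
the corresponding question for group divisible designs, whose $q$-analogs were defined
in~\cite{BKKNW}.

Let $V$ be a vector space of dimension $v$ over $\GF(q)$. Its subspaces of dimension one
and two are called \emph{points} and \emph{lines}. A \emph{$(g-1)$-spread} is a set of
$g$-subspaces partitioning the points. If $V$ is a vector space over $\GF(q^g)$, its
one-dimensional $\GF(q^g)$-subspaces form the \emph{Desarguesian} spread.

\begin{definition}
Let $g<v$. A \emph{$(v,g,k,\lambda)_q$-GDD} consists of a $(g-1)$-spread $\cG$ of $V$,
whose elements are the \emph{groups}, and a set $\cB$ of $k$-subspaces, such that a line
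lies in no element of $\cB$ if it is contained in a group, and in exactly $\lambda$
elements of $\cB$ otherwise.
\end{definition}

So all our designs are simple. We write $[n]=(q^n-1)/(q-1)$. By
\cite[Theorem~1]{BKKNW}, the parameters of a $q$-GDD are \emph{admissible}, which means
that $g\mid v$, $k\le v-g$,
\begin{equation}\label{eq:adm}
[k-1]\ \big|\ \lambda[v-g],\qquad [k][k-1]\ \big|\ \lambda[v][v-g],
\end{equation}
and
\begin{equation}\label{eq:admq}
q^{k-g}\mid\lambda\quad\text{if }2\le g\le k.
\end{equation}
The conditions (\ref{eq:adm}) say that the replication number and $\#\cB$ are integers.
Condition (\ref{eq:admq}) has no counterpart for sets.

A subspace is \emph{scattered} if none of its lines lies in a group. For the Desarguesian
spread, $\GL(v/g,q^g)$ is transitive on the lines outside the groups. Hence each of these
lines lies in the same number $\lambda_{\max}$ of scattered $k$-subspaces, and
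$\lambda\le\lambda_{\max}$ is necessary. For $k=3$ such a number $\lambda_{\max}$ exists
for every spread \cite[Lemma~1]{BKKNW}.

\medskip
The main construction of \cite[Theorem~4]{BKKNW} needs $v\ge gk$. For $v>gk$ it gives one
index for each $(v,g,k)$, and this index grows exponentially with $v$. Further families
have $k=3$ and $\lambda=q^2+q+1$; see Buratti and Naki\'c~\cite{BN} and the account of
Schram's work in~\cite{WZW}. Recently, Wu, Zhou and Wang~\cite{WZW} obtained families with
arbitrary block dimension from other orbits of $\GL(v/g,q^g)$. The theorem of~\cite{KSS}
settles the case $g=1$ for fixed $\lambda$. Its authors remark that an analog for
pseudorandom sets of subspaces can be proved, but do not carry this out. Such an analog
would still leave open when the defining equations of a $q$-GDD have an integral solution.
The lattice in question is not described by the usual divisibility conditions
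\cite{KSS,RCS}, as (\ref{eq:admq}) illustrates.

Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}\em
For all $q$ and $k\ge3$ there is a $v_0$ such that for $v\ge v_0$, a
$(v,g,k,\lambda)_q$-GDD on the Desarguesian spread exists if and only if the parameters
are admissible and $\lambda\le\lambda_{\max}$.
\end{quote}
The bound $v_0$ depends neither on $g$ nor on $\lambda$. So for each pair $(q,k)$ only
finitely many parameter sets remain undecided on the Desarguesian spread.
Theorem~\ref{thm:any} treats arbitrary spreads.

\medskip
In Section~\ref{sec:int} we solve the equations over the integers. The main point is to
show that, at the characteristic, the Desarguesian spread has no obstruction beyond
(\ref{eq:admq}). In Sections~\ref{sec:abs} and~\ref{sec:gen} we turn an integral solution
into a design. We follow the absorption scheme of Delcourt and Postle~\cite{DP} in the
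form given by Keevash~\cite{Kee}. The gluing of exchanges, the random greedy embedding and
the three rounds of exchanges in Lemma~\ref{lem:absorber} are adapted from~\cite{Kee}.
The use of a greedy generating set modulo an integer comes from~\cite{KSS}, and
Lemma~\ref{lem:frac} is the regularity boosting of~\cite{GKLO,Kee}. In place of the
rainbow argument of~\cite{KSS,Kee} we use a Singer cycle, together with majority decoding
in the manner of~\cite{BLR}. An additional rounding step gives the whole range of
$\lambda$. The existence theorem of~\cite{KSS} is not used.

\section{Preliminaries}

We fix a power $q$ of a prime $p$ and an integer $k\ge3$, assume $v\ge k+2$, and put
\[
N=q^v,\qquad m=\qbin{k}{2},\qquad D=\qbin{v-2}{k-2}.
\]
Every $k$-subspace is called a \emph{block}. A block has $m$ lines, and a line lies in $D$
blocks. Implied constants depend only on $q$ and $k$, and $o(1)$ refers to $v\to\infty$.
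We write $a=b\pm c$ for $|a-b|\le c$.

Let $\cL$ be the set of lines of $V$. Sets and multisets are identified with their
characteristic vectors. For $U\le V$, let $\partial U\in\Z^\cL$ be the sum of the lines of
$U$, and extend $\partial$ linearly. Let $\Lambda\le\Z^\cL$ be the lattice generated by
the vectors $\partial B$ of all blocks $B$. The \emph{degree} of $J\in\Z^\cL$ at a point
$P$ is $\sum_{L\ge P}J(L)$. Given a spread $\cG$, put
\[
\sigma=\sum_{S\in\cG}\partial S,\qquad \Gamma=\partial V-\sigma .
\]
A $q$-GDD on $\cG$ is then a set $\cB$ of blocks with $\partial\cB=\lambda\Gamma$.

A multiset of subspaces is \emph{$\theta$-bounded} if every point lies in at most
$\theta N$ of them. A $\theta$-bounded set $Y$ of lines has $O(\theta N)$ elements meeting
a given line $L$, and $O(\theta N^2)$ elements in total. Therefore, for $j\in\{k,k+2\}$,
\begin{equation}\label{eq:sparse}
\text{a random $j$-subspace through $L$ contains a line of $Y\setminus\{L\}$
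with probability $O(\theta)$.}
\end{equation}

We use the inequalities of Chernoff (also for adapted sequences) and McDiarmid, and the
following three results.

\paragraph{Local decoders.}
The inclusion matrix of lines and $k$-subspaces of a $(k+2)$-space $Z$ is square and
nonsingular over $\mathbb{Q}$ (Kantor~\cite{Kan}). Hence there is an integer
$\Delta=\Delta(q,k)\ge2$ such that for every line $L\le Z$ some integral combination
$\psi_{Z,L}$ of the blocks of $Z$, with coefficients $O(1)$, satisfies
$\partial\psi_{Z,L}=\Delta L$. In particular, $\Delta\Z^\cL\le\Lambda$.

\paragraph{Rounding.}
If a $0$-$1$ matrix $M$ has at most $m$ ones in each column and $x\in[0,1]^n$, then there
is a $y\in\{0,1\}^n$ with $\|M(x-y)\|_\infty\le m$ (Beck and Fiala~\cite{BF}).

\paragraph{Matchings.}
Let $\xi=1/(100m^2)$ and let $t$ be large. Consider an $m$-uniform hypergraph with edge
set $\mathcal E$, degrees at most $t$ and codegrees at most $t^{1/2}$, and a set
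$\mathcal W$ of nonnegative weight functions $\omega$ on $\mathcal E$ with
$\omega(\mathcal E)\ge t^{3/2}\max\omega$. If
$\#\mathcal E,\#\mathcal W\le\exp(t^{\xi^2})$, then some matching has weight
$(1\pm t^{-\xi})\,\omega(\mathcal E)/t$ for all $\omega\in\mathcal W$
(Ehard, Glock and Joos \cite[Theorem~1.2]{EGJ}).

\section{Integral solutions for $(v,g,k,\lambda)_q$}\label{sec:int}

Away from $p$, only the familiar conditions occur. The next lemma is close to the results
of James~\cite{Jam} and of Frumkin and Yakir~\cite{FY} in characteristic different from
$p$. We give a direct proof.

\begin{lemma}\label{lem:away}
Let $J\in\Z^\cL$. If $m$ divides $\sum_LJ(L)$ and $[k-1]$ divides all degrees of $J$, then
$p^nJ\in\Lambda$ for some $n$.
\end{lemma}
\begin{Proof}
Let $\K=\Z[1/p]$. We have to show $J\in\K\Lambda$. In a $(j+1)$-space, the sum of the
point sets of the hyperplanes through $P$, minus the same sum for $P'$, is
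$q^{j-1}(P-P')$. So the following holds over any $\K$-algebra.
\begin{itemize}
\item[$(*)$] In a space of dimension greater than $j\ge1$, every function on the points
with sum zero is a linear combination of point sets of $j$-subspaces.
\end{itemize}
Since $(q+1)m=[k][k-1]$, subtracting an integral multiple of one vector $\partial B$ makes
the sum of the degrees of $J$ zero. Now apply $(*)$ with $j=k$ to the degrees divided by
$[k-1]$. This reduces the claim to vectors $J\in\K^\cL$ all of whose degrees are zero.

Fix a hyperplane $H$ and a vector $x\notin H$. Suppose first that $J$ vanishes on the
lines of $H$. The other lines are $P+\langle x+y\rangle$, where $P$ is a point of $H$ and
$y\in H/P$. Let $\zeta$ be a primitive $p$-th root of unity. Over $\K[\zeta]$ we can expand
\[
J(P+\langle x+y\rangle)=\sum_\chi c_\chi(P)\chi(y),
\]
where $\chi$ runs over the additive characters of $H$, and $c_\chi(P)=0$ unless $\chi$ is
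trivial on $P$. The degrees at the points of $H$ give $c_1=0$. The degrees at the other
points give $\sum_Pc_\chi(P)=0$ for all $\chi$. For $\chi\ne1$, the function $c_\chi$ is
supported on a hyperplane $H_\chi$ of $H$ on which $\chi$ is trivial. As $v-2\ge k$,
$(*)$ writes $c_\chi$ as a combination of point sets of $(k-1)$-subspaces $A\le H_\chi$,
with coefficients $c_{\chi,A}$ say. Then
\[
J=\sum_{\chi\ne1}\sum_Ac_{\chi,A}\sum_{y\in H/A}\chi(y)\,\partial(A+\langle x+y\rangle),
\]
because the contributions to the lines of $A$ cancel. Since $\K[\zeta]$ has a $\K$-basis
containing $1$, we get $J\in\K\Lambda$.

For general $J$, summing the degrees over the points outside $H$ and over the points of
$H$ shows $\sum_{L\le H}J(L)=0$. So the restriction of $J$ to the lines of $H$ is a
combination of differences $L-L'$ of intersecting lines. For such a pair, identify
$L+L'+\langle x\rangle$ with the space of $2\times2$ matrices, so that $L$ is the first row
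and $L'$ is the first column. Let $z$ be the sum of the $q+1$ lines
$\{uw^{T}:w\in\GF(q)^2\}$, $u\ne0$, minus the sum of their transposes. This is a regulus
minus its opposite, so its degrees are zero. Its restriction to $H$ is $L-L'$. None of its
lines consists of matrices of trace zero, so some hyperplane of $V$ contains none of them,
and $z\in\K\Lambda$ by the first case. Subtracting multiples of such vectors $z$ from $J$
leads back to the first case.
\end{Proof}

To deal with the prime $p$, let $\Z_{(p)}$ be the localization of $\Z$ at $p$ and put
\[
C=\Z_{(p)}^\cL/\Z_{(p)}\Lambda .
\]
This group is annihilated by the $p$-part $p^a$ of $\Delta$. Nonzero Gaussian coefficients
are $\equiv1\pmod q$ and hence are units. Summing over all blocks of a subspace $T$ shows
that
\begin{equation}\label{eq:big}
\partial T=0\text{ in }C\qquad\text{if }\dim T\ge k.
\end{equation}

\begin{lemma}\label{lem:id}
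Let $H\le T\le V$ with $h=\dim H<k$ and $n=\dim T\ge k+2$. Let $\mu(H,T)$ be the sum of the
lines of $T$ which meet $H$ in exactly one point. Then in $C$
\[
q^{k-h-1}\bigl(\mu(H,T)+(1+q\gamma)\,\partial H\bigr)=0,
\qquad\text{where }\gamma=\frac{q^{n-h-1}-1}{q^{k-h}-1}.
\]
\end{lemma}
\begin{Proof}
A line $L\le T$ with $\dim(L\cap H)=i$ lies in $a_i=\qbin{n-h-2+i}{k-h-2+i}$ blocks between
$H$ and $T$. Summing over these blocks and using (\ref{eq:big}), we get
$(a_1-a_0)\mu(H,T)+(a_2-a_0)\partial H=0$. With the unit $u=\qbin{n-h-2}{k-h-1}$, the
$q$-Pascal identity gives $a_1-a_0=q^{k-h-1}u$ and $a_2-a_1=q^{k-h}\gamma u$.
\end{Proof}

\begin{lemma}\label{lem:anyspread}
For every $(g-1)$-spread with $g<k$ we have $q^{2(k-g)}\sigma=0$ in $C$.
\end{lemma}
\begin{Proof}
Sum Lemma~\ref{lem:id} over $H\in\cG$, with $T=V$. We have
$\sum_H\mu(H,V)=(q+1)\Gamma$, which equals $-(q+1)\sigma$ in $C$. Hence
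$q^{k-g}(\gamma-1)\sigma=0$. Finally, $\gamma-1$ is $q^{k-g}$ times a unit, since
$v-g-1>k-g$.
\end{Proof}

For the Desarguesian spread the exponent can be halved. We will show that
$q^{k-g}\partial S$ behaves like a polynomial of bounded degree in a basis of $S$, so that
its sum over a large additive group vanishes. The group ring $\Z[V]$ acts on functions on
$V$ through the translations $\tau_x$. The extraction of monomials in the next proof is a
standard device for affine-invariant codes, see~\cite{KS}.

\begin{lemma}\label{lem:ring}
Let $1\le d\le v$. Let $\mathfrak m$ be the ideal of $\Z[V]$ generated by $p$ and all
$\tau_x-1$. Let $\mathfrak a$ be the ideal generated by $p$ and the sums
$\sum_{w\in W}\tau_w$ for all $d$-subspaces $W$. Then $\mathfrak m^b\subseteq\mathfrak a$
for $b=d(q-1)^3$.
\end{lemma}
\begin{Proof}
Let $\mathcal U$ be the space of functions $\varphi:V\to\GF(q)$ annihilated by
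$\mathfrak a$. Equivalently, $\sum_y\varphi(\alpha(y))=0$ for all affine maps
$\alpha:\GF(q)^d\to V$; for non-injective $\alpha$ this is automatic. Choose coordinates
on $V$. Then $\mathcal U$ is closed under the substitutions $x_i\mapsto cx_i$,
$c\in\GF(q)$. The functions $c\mapsto c^e$, $0\le e\le q-1$, are linearly independent. So
$\mathcal U$ contains each monomial occurring in the reduced polynomial of one of its
elements.

If a reduced monomial involves at least $d(q-1)^2$ variables, then $d(q-1)$ of them have
the same exponent $e\ge1$. Replace these by $y_1,\dots,y_d$, each used $q-1$ times, and all
other variables by $1$. The result $\prod y_i^{e(q-1)}$ has sum $(-1)^d\ne0$. Thus all
elements of $\mathcal U$ have degree less than $b$. As $\tau_x-1$ lowers degrees,
$\mathfrak m^b$ annihilates $\mathcal U$.

If $z\notin\mathfrak a$, choose an additive map $\ell:\Z[V]/\mathfrak a\to\GF(p)$ with
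$\ell(z)\ne0$. The function $x\mapsto\ell(\tau_x)$ lies in $\mathcal U$ and is not
annihilated by $z$. Hence $z\notin\mathfrak m^b$.
\end{Proof}

\begin{lemma}\label{lem:des}
Let $2\le g<k$ and let $v$ be large in terms of $q$ and $k$. For the Desarguesian spread,
$q^{k-g}\sigma=0$ in $C$.
\end{lemma}
\begin{Proof}
Let $H\le T$ have dimensions $h<g$ and $n$, where $n\ge k+2$ and $n-h-1\ge a$. The sum of
$\partial S$ over the $(h+1)$-subspaces $S$ between $H$ and $T$ is
$[n-h]\,\partial H+\mu(H,T)$. Since $q^{n-h-1}$ annihilates $C$, Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:step}
q^{k-h-1}\sum_S\partial S=q^{k-h}\beta_h\,\partial H,
\qquad \beta_h=\frac1{1-q}-\frac1{1-q^{k-h}} .
\end{equation}
Note that $\beta_h\in\Z_{(p)}$ does not depend on $n$. Put $\kappa_g=q^{k-g}$ and
$\kappa_h=(1-q)q\beta_h\kappa_{h+1}$ for $0\le h<g$. Then $q^{k-h}$ divides $\kappa_h$.
Define $F:V^g\to C$ by
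\[
F(x_1,\dots,x_g)=\kappa_{\dim U}\,\partial U,\qquad U=\langle x_1,\dots,x_g\rangle .
\]

Let $d=a+2k+1$. Fix all variables but one, and let $H$ be the span of the fixed ones. Let
the remaining variable run through a subspace $W$ of dimension at least $d$, and put
$T=W+H$. The resulting sum of values of $F$ is a multiple of
\[
\kappa_h\,\partial H+(q-1)\kappa_{h+1}\sum_S\partial S,
\]
which is zero by (\ref{eq:step}). The sum over a coset $x+W\ne W$ is zero as well. Indeed,
$F$ is invariant under scaling a variable, so $q-1$ times this sum is the difference of
the sums over $W+\langle x\rangle$ and over $W$.

Let $\mathfrak I$ be the annihilator of $F$ in $\Z[V^g]$, and let $\mathfrak M$ be the
ideal generated by $p$ and all $\tau_x-1$, $x\in V^g$. It is the sum of $g$ ideals
generated by copies of $\mathfrak m$, one for each variable. By Lemma~\ref{lem:ring},
$\mathfrak M^{gb}\subseteq\mathfrak I+(p)$. Hence
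$\mathfrak M^{agb}\subseteq\mathfrak I+(p^a)=\mathfrak I$.

Write $\GF(q^g)=\GF(q)(\vartheta)$ and consider the additive subgroup
\[
Y=\{(x,\vartheta x,\dots,\vartheta^{g-1}x):x\in V\}\le V^g .
\]
The sum $\sum_{y\in Y}\tau_y$ is a product of at least $v$ factors
$1+\tau+\dots+\tau^{p-1}$, each lying in $\mathfrak M$. So it annihilates $F$ if
$v\ge akb$. As $F(0)=0$, we obtain
\[
0=\sum_{y\in Y}F(y)=(q^g-1)\,q^{k-g}\sigma .
\]
\end{Proof}

On the other hand, Lemma~\ref{lem:anyspread} cannot be improved for general spreads.

\begin{lemma}\label{lem:bad}
Let $2\le g<k$, $g\mid v$ and $v\ge3g$. There is a $(g-1)$-spread for which
$\lambda\Gamma\in\Lambda$ implies $q^{2(k-g)}\mid\lambda$.
\end{lemma}
\begin{Proof}
Start with the Desarguesian spread. Let $K=\GF(q^g)$ and let $Y\cong K\times K$ be a
two-dimensional $K$-subspace of $V$. Let $W_0\le Y$ be the product of two
$\GF(q)$-hyperplanes of $K$, and choose $W\le V$ of codimension two with $W\cap Y=W_0$.
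The groups inside $W$ are the points of the largest $K$-subspace of $W$. This subspace is
nonzero since $v\ge3g$, so their number is $\equiv1\pmod q$. None of them lies in $W_0$.
As $g\le\dim W_0<2g$, some other spread of $Y$ has exactly one element inside $W_0$.
Substitute it for the groups in $Y$. In the new spread, the number of groups inside $W$ is
$\equiv2\pmod q$.

Consider an integral combination of $u$-subspaces covering every point $r$ times. Counted
with their coefficients, let $n$ be the number of its members, $n_0$ the number inside
$W$, and $t$ the number of members $U$ with $U+W=V$. For each hyperplane, counting the
points outside it shows that $rq^{v-u}$ members are not contained in it. Summing over the
$q+1$ hyperplanes through $W$ gives
\[
t+q(n-n_0)=(q+1)\,r\,q^{v-u}.
\]
For the new spread we have $n\equiv1\pmod q$, and so $t=t_\cG\equiv q\pmod{q^2}$. If
$\partial\Phi=\lambda\Gamma$, then $\Phi$ covers all points equally often, and we get
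$t=t_\Phi\equiv0\pmod q$.

A $u$-subspace $U$ contains $q^{2(u-2)}$ lines disjoint from $W$ if $U+W=V$, and none
otherwise. Counting these lines in $\partial\Phi=\lambda\Gamma$ yields
\[
t_\Phi\,q^{2(k-2)}=\lambda\,q^{2(g-2)}\bigl(q^{2(v-g)}-t_\cG\bigr).
\]
The left side is divisible by $q^{2k-3}$. The right side is $\lambda q^{2g-3}$ times an
integer prime to $p$.
\end{Proof}

\begin{theorem}\label{thm:int}
Let $v$ be large in terms of $q$ and $k$, let $(v,g,k,\lambda)_q$ be admissible, and let
$\cG$ be a $(g-1)$-spread. Then $\lambda\Gamma\in\Lambda$ in each of the following cases.
\begin{enumerate}
\item $\cG$ is Desarguesian.
\item $g=1$ or $g\ge k$.
\item $2\le g<k$ and $q^{2(k-g)}\mid\lambda$.
\end{enumerate}
\end{theorem}
\begin{Proof}
The degrees of $\Gamma$ are $q^{g-1}[v-g]$, and $\#\Gamma/m=q^{g-1}[v][v-g]/([k][k-1])$.
By (\ref{eq:adm}) and Lemma~\ref{lem:away}, the order of $\lambda\Gamma$ modulo $\Lambda$
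is a power of $p$. It remains to see that $\lambda\Gamma=-\lambda\sigma$ vanishes in $C$.
For $g=1$ we have $\sigma=0$, and for $g\ge k$ we use (\ref{eq:big}). The other cases
follow from (\ref{eq:admq}) and Lemmas~\ref{lem:des} and~\ref{lem:anyspread}.
\end{Proof}

\section{Exchanges and absorbers}\label{sec:abs}

From now on $v$ is large in terms of $q$ and $k$. A \emph{packing} is a set of blocks no
two of which have a common line.

\begin{definition}
An \emph{exchange} in a vector space $E$ consists of one or two blocks, called
\emph{roots}, and two packings $\cP$, $\cN$, whose elements are called \emph{members}.
Let $U$ be the span of the roots. We require that every member meets $U$ in a subspace of
dimension at most two which lies in a root, and that one of the following holds.
\begin{itemize}
\item[--] \emph{Single exchange:} there is one root $B$, and
$\partial\cP-\partial\cN=\partial B$.
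\item[--] \emph{Double exchange:} the roots $B,B'$ meet in a line which lies in no member,
and $\partial\cP-\partial\cN=\partial B-\partial B'$.
\end{itemize}
A line of a member is \emph{new} if it is not contained in $U$. A member is \emph{near} if
it contains a line of a root, and \emph{far} otherwise.
\end{definition}

Every new line lies in exactly one member of $\cP$ and one member of $\cN$. Members with a
line of $B$ belong to $\cP$, and members with a line of $B'$ belong to $\cN$.

\begin{lemma}\label{lem:exchange}
There is a double exchange. There is a single exchange in which every member of $\cN$
contains at most one line that lies in a near member.
\end{lemma}
\begin{Proof}
We start from a Gabidulin code~\cite{Gab} and one of its cosets. In $E_0=\GF(q^k)^2$, let
$\Upsilon^+$ consist of the graphs of the maps $x\mapsto ax+bx^q$, and $\Upsilon^-$ of the
graphs of the maps $x\mapsto ax+bx^q+x^{q^2}$, where $a,b\in\GF(q^k)$. If $x_1,x_2$ are
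independent over $\GF(q)$, then $x_1x_2^q-x_2x_1^q\ne0$. So both families cover each line
disjoint from $0\times\GF(q^k)$ exactly once, and no other line. Counting roots shows that
an element of $\Upsilon^+$ meets an element of $\Upsilon^-$ in dimension at most two. Thus
for $B\in\Upsilon^+$, the packings $\cP_0=\Upsilon^-$ and $\cN_0=\Upsilon^+\setminus\{B\}$
form a single exchange.

For every $F\in\cN_0$ take a copy $(\cP_F,\cN_F)$ of this exchange with root $F$. Choose
its ambient space to meet the sum of $E_0$ and all other ambient spaces exactly in $F$. Put
\[
\cP=\cP_0\cup\bigcup_F\cN_F,\qquad \cN=\bigcup_F\cP_F .
\]
These are packings with $\partial\cP-\partial\cN=\partial B$. A member of one of the copies
meets $E_0$ in a subspace of $F$ of dimension at most two, and $\dim(F\cap B)\le1$. So all
near members lie in $\cP_0$, and each member of $\cN$ has at most one line in $E_0$. This
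is the required single exchange.

For the double exchange, choose $F\in\Upsilon^-$ meeting $B$ in a line $L$. Take two
copies $E_1,E_2$ of $E_0$ and glue them along $F$, so that $E_1\cap E_2=F$. The two copies
$B_1,B_2$ of $B$ meet in $L$, and $E_i\cap(B_1+B_2)=B_i$. Hence
\[
\cP=(\Upsilon_1^-\setminus\{F\})\cup(\Upsilon_2^+\setminus\{B_2\}),\qquad
\cN=(\Upsilon_1^+\setminus\{B_1\})\cup(\Upsilon_2^-\setminus\{F\})
\]
form a double exchange with roots $B_1,B_2$.
\end{Proof}

We fix these two exchanges. The next lemma places many copies of a fixed configuration in
$V$. Let $U<E$ be vector spaces of dimension $O(1)$, and let $\Omega$ be a set of lines of
$E$ not contained in $U$. A \emph{contact point} is a point of $U$ on a line of $\Omega$.
We assume that there is at least one.

\begin{lemma}\label{lem:embed}
There is a constant $c>0$ with the following property. Let $0<\alpha\le1$ and
$N^{-1/2}\le\theta\le c\alpha^2$. Let $Y$ be a $\theta$-bounded set of lines, and let
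$\varphi_1,\dots,\varphi_n:U\to V$ be linear injections such that every point of $V$ is
the image of a contact point under at most $\theta N$ of them. For each $i$, let a
proportion of at least $\alpha$ of the extensions of $\varphi_i$ to an injection $E\to V$
be declared allowed. Then there are allowed extensions for which the sets
$\varphi_i(\Omega)$ are pairwise disjoint, avoid $Y$, and have an
$O(\theta/\alpha)$-bounded union.
\end{lemma}
\begin{Proof}
Note that $n\le\theta N^2$. Choose the extensions one after another, uniformly among the
allowed ones that avoid $Y$ and the lines used before. Stop if the set of used lines
ceases to be $(c_1\theta/\alpha)$-bounded, where $c_1$ is a large constant.

Under a uniformly random extension, a line of $\Omega$ is mapped uniformly either to one
of $\Theta(N)$ lines through a fixed point or to one of $\Theta(N^2)$ lines. So before the
process stops, a random extension hits $Y$ or a used line with probability
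$O(c_1\theta/\alpha)$. This is at most $\alpha/2$ if $c$ is small. Hence every choice is
made from a proportion of at least $\alpha/2$ of all extensions.

Fix a point $P$. The steps in which $P$ is the image of a contact point contribute
$O(\theta N)$ lines through $P$. Any other step contributes $O(1)$ lines, and it does so
with conditional probability $O(1/(\alpha N))$. These constants do not depend on $c_1$. By
Chernoff's bound, the degree at $P$ exceeds $c_1\theta N/\alpha$ with probability
$\exp(-\Omega(\theta N))$. A union bound over $P$ finishes the proof.
\end{Proof}

Exchanges also allow us to correct a function that vanishes on most blocks.

\begin{lemma}\label{lem:correct}
There is a constant $\delta>0$ with the following property. Let $f$ be a homomorphism from
$\Z^\cL$ to an abelian group. Suppose that for each point $P$ we have $f(\partial B)=0$
for all but a proportion $\delta$ of the blocks $B\ge P$. Then there are values $c(L)$,
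$L\in\cL$, such that $f(\partial B)=c(L)$ for at least half of the blocks $B\ge L$, and
\[
f(J)=\sum_LJ(L)\,c(L)\qquad\text{for all }J\in\Lambda .
\]
\end{lemma}
\begin{Proof}
By averaging, $f(\partial B)=0$ for all but a proportion $\delta$ of all blocks. Fix a line
$L$ and embed the double exchange at random, subject to the roots meeting in $L$. Each
member is uniformly distributed among the blocks meeting $L$ in a prescribed point, or
among those disjoint from $L$. These are a proportion $1-o(1)$ of the blocks through that
point, or of all blocks. So with probability $1-O(\delta)$, $f\circ\partial$ vanishes on
all members and therefore agrees on the two roots. The pair of roots is uniform on a
proportion $1-o(1)$ of all pairs of blocks through $L$. It follows that one value $c(L)$ is
taken on a proportion $1-O(\delta)$ of the blocks through $L$.

Now embed the single exchange at random with a given root $B$. With probability
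$1-O(\delta)>0$, all far members have value $0$, and for each $L\le B$ the near member
through $L$ has value $c(L)$. Thus $f(\partial B)=\sum_{L\le B}c(L)$ for every block $B$.
\end{Proof}

\begin{lemma}\label{lem:generate}
There are a set $G$ of lines and a set $\cQ_0$ of blocks, both $O(v^{-2})$-bounded, with
the following properties.
\begin{enumerate}
\item Every line lies in at least $\frac12v^{-3(m-1)}D$ blocks whose other lines belong
to $G$.
\item Every $J\in\Lambda$ supported on $G$ lies in
$\langle\partial B:B\in\cQ_0\rangle+\Delta\Z^G$.
\end{enumerate}
\end{lemma}
\begin{Proof}
Identify $V$ with $\GF(q^v)$. The Singer group $\Sigma=\GF(q^v)^*/\GF(q)^*$ is regular on
the points. It acts freely on the lines, apart from the orbit of $\GF(q^2)$ when $v$ is
even. There are $\Theta(N)$ line orbits, and each covers every point at most $q+1$ times.
Put $\rho=v^{-3}$. Let $G$ consist of the short orbit, if there is one, and of each other
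orbit independently with probability $\rho$. With high probability $G$ is
$O(\rho)$-bounded. The number of blocks in part~1 has mean at least $\rho^{m-1}D$, and by
(\ref{eq:sparse}) one orbit changes it by $O(D/N)$. By McDiarmid's inequality, part~1 fails
for a given line with probability $\exp(-\Omega(\rho^{2m-2}N))$. So we can fix an
$O(\rho)$-bounded, $\Sigma$-invariant $G$ satisfying part~1.

For $L\notin G$ choose a block $B_L\ge L$ whose other lines are in $G$. Since the orbits
outside $G$ are free, this can be done $\Sigma$-equivariantly. Define
$r:\Z^\cL\to\Z^G$ by $r(L)=L$ for $L\in G$ and $r(L)=L-\partial B_L$ otherwise. For a
block $B$ put
\[
\cT(B)=\{B\}\cup\{B_L:L\le B,\ L\notin G\}.
\]
Then $r(\partial B)$ is an integral combination of the $\partial B'$, $B'\in\cT(B)$. Both
$r$ and $\cT$ commute with $\Sigma$. We say that a set $\cS$ of blocks \emph{generates} $B$
if $r(\partial B)$ lies in
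\[
M(\cS)=\langle r(\partial S):S\in\cS\rangle+\Delta\Z^G .
\]

Draw $n$ blocks independently and uniformly. Let $u_j$ be the expected proportion of blocks
not generated by the first $j$ of them. The sequence $u_j$ is nonincreasing, and
$u_0+\dots+u_{n-1}$ is the expected number of steps in which $M$ grows. This is at most
$\#G\cdot\log_2\Delta$. So $u_n\le\delta/4$ for some $n=\Theta(\rho N^2)$, with $\delta$
from Lemma~\ref{lem:correct}. With probability at least $1/2$, the sample $\cS_0$ then
generates all but a proportion $\delta/2$ of the blocks. By $\Sigma$-invariance, for a
uniform block $B$ a given point is covered by $\cT(B)$ with probability $O(1/N)$. By
Chernoff's bound we may therefore also assume that $\bigcup_{B\in\cS_0}\cT(B)$ is
$O(\rho)$-bounded.

Call a point good if $\cS_0$ generates all but a proportion $\delta$ of the blocks through
it. At least half of the points are good. Hence $O(v)$ random $\Sigma$-translates of the
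set of good points cover all points with positive probability. Let $\cS$ be the union of
the corresponding translates of $\cS_0$. Then $\bigcup_{B\in\cS}\cT(B)$ is
$O(v\rho)$-bounded, and Lemma~\ref{lem:correct} applies to the map
$f:\Z^\cL\to\Z^G/M(\cS)$ induced by $r$.

For each $L\in G$, choose $C_L$ independently and uniformly among the blocks $B\ge L$ with
$f(\partial B)=c(L)$. The expected number of blocks of the sets $\cT(C_L)$ through a given
point is at most twice what it would be if each $C_L$ were uniform among all blocks through
$L$. The latter number is the same for all points by $\Sigma$-invariance, so it is
$O(\rho N)$. By Chernoff's bound we may assume that $\bigcup_L\cT(C_L)$ is
$O(\rho)$-bounded.

Let $\cQ_0$ be the union of the sets $\cT(B)$, where $B$ is in $\cS$ or is one of the
$C_L$. If $J\in\Lambda$ is supported on $G$, then $r(J)=J$, and Lemma~\ref{lem:correct}
gives $J-\sum_LJ(L)\,r(\partial C_L)\in M(\cS)$. This proves part~2.
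\end{Proof}

\begin{lemma}\label{lem:absorber}
Let $X$ be an $N^{-1/2}$-bounded set of lines. There are disjoint $O(v^{-2})$-bounded sets
$R,A\subseteq\cL\setminus X$ with the following properties.
\begin{enumerate}
\item Every line lies in at least $v^{-3m}D$ blocks whose other lines belong to $R$.
\item $A\in\Lambda$, and for every subset $J\subseteq R$ with $J\in\Lambda$ there is a
packing covering exactly the lines of $A\cup J$.
\end{enumerate}
\end{lemma}
\begin{Proof}
Take $G$ and $\cQ_0$ from Lemma~\ref{lem:generate} and put $R=G\setminus X$. Part~1 follows
from (\ref{eq:sparse}).

To \emph{attach} exchanges to a list of roots means to embed them by Lemma~\ref{lem:embed}.
Here $\alpha=1$, $\Omega$ is the set of new lines, and $Y$ consists of $X$, $G$ and all
lines that have occurred so far. The contact points lie in the roots. In each application
the roots come from an $O(v^{-2})$-bounded set of blocks, and each block is a root $O(1)$
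times, so the lemma applies. Every point of a member lies on a new line of that member.
Hence the members again form an $O(v^{-2})$-bounded set.

\smallskip\noindent\emph{Bounded multiplicities.}
Attach a single exchange to every block of $\cQ_0$. For each line $L$ of a block of
$\cQ_0$, list the near members $B_1,\dots,B_n$ through $L$. They belong to different
exchanges, so any two of them meet exactly in $L$. Each near member occurs in only one
list. Attach a double exchange to each pair $(B_i,B_{i+1})$ and discard $B_2,\dots,B_n$.
Let $\cQ_1$ be the set of the remaining members of both rounds. Every line lies in $O(1)$
blocks of $\cQ_1$, and the vectors $\partial B$, $B\in\cQ_1$, generate all $\partial B$,
$B\in\cQ_0$.

\smallskip\noindent\emph{Bounded coefficients.}
For each line $L$ in $G$ or in a block of $\cQ_1$, choose a $(k+2)$-space $Z_L\ge L$. By
Lemma~\ref{lem:embed} we can arrange that the other lines of these spaces are all distinct,
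have not occurred so far, and form an $O(v^{-2})$-bounded set. Let $\cQ$ consist of $\cQ_1$
and all blocks of the spaces $Z_L$. Every line lies in $O(1)$ blocks of $\cQ$.

Let $J\subseteq R$ be in $\Lambda$. By Lemma~\ref{lem:generate},
$J=\partial\Phi_1+\Delta J'$ with $\Phi_1\in\{0,\dots,\Delta-1\}^{\cQ_1}$ and $J'$
integral. The vector $J'$ has entries $O(1)$ and is supported on lines $L$ for which $Z_L$
is defined. Adding $\sum_LJ'(L)\psi_{Z_L,L}$ to $\Phi_1$, we obtain
\begin{equation}\label{eq:phi}
J=\partial\Phi,\qquad \Phi\in\{-K,\dots,K\}^{\cQ},
\end{equation}
for a constant $K$.

\smallskip\noindent\emph{Construction of $A$.}
Call all lines that have occurred so far, including those of $X$ and $G$, \emph{old}. We
attach three generations of exchanges, independently of $J$, and give each member a sign.
\begin{enumerate}
\item[(I)] To each block of $\cQ$ attach $K$ positive and $K$ negative single exchanges. In
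a positive exchange the members of $\cP$ are positive and those of $\cN$ are negative. In a
negative exchange the signs are reversed. A near member has the sign of its exchange and
contains exactly one old line. A far member contains no old line.
\item[(II)] Attach a double exchange to every pair $(B^+,B^-)$ of a positive and a negative
near member of (I) through the same old line. The members of $\cP$ are positive and those
of $\cN$ are negative. They contain no old line.
\item[(III)] Let $M$ be a negative near member of (II). It shares a line $e$ with the root
$B^-$, and $e$ is a new line of (I). Let $F(e)$ be the unique positive member of (I)
through $e$. It is a far member of the same exchange as $B^-$, and $F(e)\cap M=e$. Attach a
double exchange to every such pair $(F(e),M)$, with signs as in (II).
\end{enumerate}
Let $\cN^*$ consist of the negative far members of (I) and (II) and all negative members of
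(III). Those from (I) contain only new lines of (I), and those from (II) only new lines of
(II). Those from (III) contain only new lines of (III) and new lines of (II) which lie in a
negative near member of (II). Every new line lies in exactly one negative member of its own
generation, and each $M$ is a root only once in (III). Hence $\cN^*$ is a packing without
old lines. Put $A=\partial\cN^*$.

\smallskip\noindent\emph{Absorption.}
Given $J$, take $\Phi$ from (\ref{eq:phi}). Replace each term $\Phi(B)B$ by the signed
members of $|\Phi(B)|$ exchanges of (I) with root $B$ and the sign of $\Phi(B)$. This does
not change the image under $\partial$. At an old line $L$, the number of positive near
members now present exceeds the number of negative ones by $J(L)\ge0$. So we can pair each
negative near member with its own positive near member through the same old line. Replace
each pair $B^+-B^-$ by the signed members of its exchange in (II).

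Consider the negative near members $M$ of (II) that are now present. Their lines $e$ are
distinct, because each $B^-$ was used in only one pair. By Lemma~\ref{lem:exchange} the
blocks $F(e)$ are distinct too. Each $F(e)$ is present with coefficient $+1$, since it is a
far member of the same exchange as $B^-$. Replace each $F(e)-M$ by the signed members of
its exchange in (III).

We arrive at $J=\partial\Psi^+-\partial\Psi^-$ with $\Psi^+\ge0$ and
$\Psi^-\subseteq\cN^*$. Thus $A+J=\partial(\Psi^++\cN^*-\Psi^-)$, and the combination in
parentheses is nonnegative. It is a packing because $A+J$ is a $0$-$1$ vector.
\end{Proof}

\section{A general construction}\label{sec:gen}

With the absorber at hand, it remains to cover almost everything else. We begin with
fractional solutions.

\begin{lemma}\label{lem:frac}
There is a constant $\eta_0>0$ with the following property. Let $\eta\le\eta_0$. Let $H$ be
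a set of lines and $\cZ$ a set of $(k+2)$-spaces all of whose lines are in $H$, such that
every line of $H$ lies in $(1\pm\eta)d$ elements of $\cZ$, where $d>0$. Let $M$ be a real
vector supported on $H$ with entries $(1\pm\eta)\mu$ there, where $\mu>0$. Then there are
positive weights
\[
w(Z,B)=(1\pm O(\eta))\frac{\mu}{md}\qquad(B\le Z\in\cZ)
\]
with $\sum w(Z,B)\,\partial B=M$.
\end{lemma}
\begin{Proof}
A line of a $(k+2)$-space lies in $m$ of its blocks. So the constant weights $\mu/(md)$
leave an error $e(L)=O(\eta\mu)$ at each $L\in H$. If $L$ lies in $d_L$ elements
$Z\in\cZ$, add $e(L)\psi_{Z,L}/(\Delta d_L)$ to the weights in each of them. This removes
all errors and changes each weight by $O(\eta\mu/d)$.
\end{Proof}

\begin{theorem}\label{thm:dec}
Let $\varepsilon>0$ and let $v$ be large in terms of $q,k,\varepsilon$. Let $X$ be an
$N^{-1/2}$-bounded set of lines and $\Gamma=\cL\setminus X$. If
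$1\le\lambda\le(1-\varepsilon)D$ is an integer with $\lambda\Gamma\in\Lambda$, then there
is a set $\cB$ of blocks with $\partial\cB=\lambda\Gamma$.
\end{theorem}
\begin{Proof}
Take $R$ and $A$ from Lemma~\ref{lem:absorber} and put $W=R\cup A$. Let $\cZ$ be the set
of $(k+2)$-spaces with no line in $X$ and at most one line in $W$. A line of $V$ lies in
$D'=\qbin{v-2}{k}=\Theta(N^k)$ spaces of dimension $k+2$. By (\ref{eq:sparse}), each line
of $\Gamma$ lies in $(1-o(1))D'$ elements of $\cZ$. Likewise, each line of
$\Gamma\setminus W$ lies in $(1-o(1))D'$ elements of $\cZ$ with no line in $W$.

Put $d=N^{1/2}$, and form $\cZ_2$ by keeping each element of $\cZ$ independently with
probability $d/D'$. With high probability, the two counts above become $(1\pm o(1))d$ for
all lines concerned. Two distinct lines lie in $O(N^{-1/2})$ elements of $\cZ_2$ in
expectation, and there are $O(N^4)$ pairs of lines. So we may also assume that no two lines
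lie in more than $10$ common elements of $\cZ_2$.

Let $\cZ_1$ consist of those elements of $\cZ$ which share no block with an element of
$\cZ_2$. Fix $L\in\Gamma$. For $i=0,1,2$, the elements of $\cZ_2$ contain $O(dN^{2-i})$
blocks meeting $L$ in dimension $i$. Each of these blocks lies together with $L$ in
$O(N^i)$ spaces of dimension $k+2$. As $dN^2=o(D')$, the line $L$ still lies in
$(1-o(1))D'$ elements of $\cZ_1$.

\smallskip\noindent\emph{Reduction to bounded index.}
Fix an integer $\mu\ge m/\eta_0$. If $\lambda-1\le\mu$, put $\cB_1=\emptyset$. Otherwise
apply Lemma~\ref{lem:frac} to $\cZ_1$ and $(\lambda-1-\mu)\Gamma$, with $\eta=o(1)$. A block
lies in $\qbin{v-k}{2}=mD'/D$ spaces of dimension $k+2$, so its total weight is at most
$(1+o(1))\lambda/D\le1$. The Beck--Fiala theorem rounds these weights to a set $\cB_1$ of
blocks of elements of $\cZ_1$. In both cases put
\[
M_1=(\lambda-1)\Gamma-\partial\cB_1 .
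\]
On $\Gamma$, this vector is either a constant between $0$ and $\mu$, or it has entries
$\mu\pm m$.

\smallskip\noindent\emph{Approximate solution.}
Apply Lemma~\ref{lem:frac} to $\cZ_2$ and $M_1$, unless $M_1=0$. Apply it also to the
elements of $\cZ_2$ with no line in $W$ and the vector $\Gamma\setminus W$. Adding the
results gives weights $x_B\ge0$ on the blocks of elements of $\cZ_2$ with
\[
\sum_Bx_B\,\partial B=M:=\lambda\Gamma-W-\partial\cB_1 .
\]
The entries of $M$ are nonnegative integers of size $O(1)$. The blocks through any two
distinct lines have total weight $O(1/d)$. In particular, $x_B=O(1/d)$.

Let $t=N^{1/4}$. We define a random $m$-uniform hypergraph whose vertices are $M(L)$ copies
of each line $L$. Independently for each $B$, with probability $(t-t^{2/3})x_B$ insert one
edge, consisting of a uniformly random copy of each line of $B$. The expected degrees are
$t-t^{2/3}$ and the expected codegrees are $O(t/d)$. By Chernoff's bound there is an outcome
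with all degrees in $[t-2t^{2/3},t]$ and all codegrees at most $t^{1/2}$.

For a point $P$, let $\omega_P$ count the lines through $P$ in an edge, and let
$n_P=\Theta(N)$ be the degree of $M$ at $P$. The total $\omega_P$-weight is at least
$(t-2t^{2/3})n_P$. By the theorem of Ehard, Glock and Joos, some matching covers all but
$O(t^{-\xi}N)$ of the copies of lines through each point. Let $\cB_2$ be the set of its
blocks. Then $M_2=M-\partial\cB_2$ is an $O(N^{-\xi/4})$-bounded multiset of lines.

\smallskip\noindent\emph{Completion.}
Apply Lemma~\ref{lem:embed} to the lines of $M_2$, counted with multiplicity. Here $E$ is a
$k$-space, $U$ is a line, and $\Omega$ consists of the other lines of $E$. An extension is
allowed if it maps $\Omega$ into $R$, so we can take $\alpha=v^{-3m}$. We obtain blocks
$\cB_3$ with $\partial\cB_3=M_2+R'$ for a subset $R'\subseteq R$. Therefore
\[
\lambda\Gamma=\partial(\cB_1+\cB_2+\cB_3)+A+(R\setminus R').
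\]
Since $\lambda\Gamma$ and $A$ lie in $\Lambda$, so does $R\setminus R'$.
Lemma~\ref{lem:absorber} provides a packing $\cB_4$ with
$\partial\cB_4=A+(R\setminus R')$.

It remains to check that no block is repeated. The sets $\cB_1$ and $\cB_2$ are disjoint by
the definition of $\cZ_1$, and their blocks have at most one line in $W$. Each block of
$\cB_3$ and $\cB_4$ has been assigned at least $m-1>m/2$ of its lines from $W$, and no line
of $W$ is assigned twice. So these blocks differ from each other and from the earlier ones.
\end{Proof}

\section{Existence results}

If $g$ is a proper divisor of $v$, then each point lies on $[g-1]\le N^{1/2}$ lines inside
its group. So Theorem~\ref{thm:dec} applies to every spread, with a bound on $v$ that does
not depend on $g$.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $k\ge3$ there is a $v_0=v_0(q,k)$ with the following
property. Let $v\ge v_0$, let $g$ be a proper divisor of $v$, and let $\lambda\ge1$. A
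simple $(v,g,k,\lambda)_q$-GDD whose groups form the Desarguesian spread exists if and only
if the parameters are admissible and $\lambda\le\lambda_{\max}$.
\end{theorem}
\begin{Proof}
Necessity was explained in the introduction. Conversely, Theorem~\ref{thm:int} gives
$\lambda\Gamma\in\Lambda$. If $\lambda\le D/2$, apply Theorem~\ref{thm:dec} with
$\varepsilon=1/2$. Otherwise $0\le\lambda_{\max}-\lambda<D/2$. The set of all scattered
blocks shows $\lambda_{\max}\Gamma\in\Lambda$, so $(\lambda_{\max}-\lambda)\Gamma\in\Lambda$.
Theorem~\ref{thm:dec} gives a design of index $\lambda_{\max}-\lambda$; if this index is
zero, take the empty design. Its complement in the set of scattered blocks has index
$\lambda$.
\end{Proof}

\begin{theorem}\label{thm:any}
Let $k\ge3$ and $\varepsilon>0$, and let $v$ be large in terms of $q,k,\varepsilon$. Let
$(v,g,k,\lambda)_q$ be admissible with $1\le\lambda\le(1-\varepsilon)D$. Then the following
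are equivalent.
\begin{enumerate}
\item Every $(g-1)$-spread is the set of groups of a simple $(v,g,k,\lambda)_q$-GDD.
\item We have $g=1$, or $g\ge k$, or $q^{2(k-g)}$ divides $\lambda$.
\end{enumerate}
For $k=3$ the equivalence holds in the whole range $1\le\lambda\le\lambda_{\max}$.
\end{theorem}
\begin{Proof}
The first statement implies the second by Lemma~\ref{lem:bad}. The converse follows from
Theorems~\ref{thm:int} and~\ref{thm:dec}. For $k=3$ the scattered blocks form a design on
every spread, so we can pass to complements as in the previous proof.
\end{Proof}

\begin{example}
Let $q=2$, $g=2$, $k=3$, and let $v$ be large and even. Then $\lambda_{\max}=2^{v-2}-4$,
and this is the only index provided by \cite[Theorem~4]{BKKNW}. By Theorem~\ref{thm:main},
the indices on the Desarguesian spread are exactly the multiples of $2$ up to
$\lambda_{\max}$ if $v\equiv0,2\pmod6$, and the multiples of $14$ up to $\lambda_{\max}$ if
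$v\equiv4\pmod6$. On the spread of Lemma~\ref{lem:bad}, which differs from the Desarguesian
one in at most five groups, exactly those of these indices occur which are divisible
by~$4$.
\end{example}

\begin{example}
If $k(k-1)$ divides $g$ and $g$ is a proper divisor of $v$, then every $\lambda$ is
admissible. So for large $v$, every $(g-1)$-spread carries a $(v,g,k,1)_q$-GDD, and the
Desarguesian spread carries a design of each index $1,2,\dots,\lambda_{\max}$.
\end{example}

\begin{remark}
For $g=1$, Theorem~\ref{thm:main} gives simple $2$-$(v,k,\lambda)_q$ designs for all
admissible $\lambda\le D$ and all $v\ge v_0(q,k)$. In~\cite{KSS}, which covers every
strength $t$, the bound on $v$ depends on $\lambda$. In particular, for large $v$ the set
of all $k$-subspaces splits into two $2$-designs of equal size whenever $D/2$ is an
admissible index. Infinite series of such halvings were constructed in~\cite{BKKL}.
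\end{remark}

\begin{remark}
We have not made $v_0$ explicit, and the method says nothing about small dimensions. The
statement of Theorem~\ref{thm:main} for $v=7$, $g=1$, $k=3$, $\lambda=1$ would be the
existence of a $q$-analog of the Fano plane. For $k\ge4$ and non-Desarguesian spreads, we
also leave open the indices $\lambda=(1-o(1))D$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems,
\emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld, Self-testing/correcting with applications
to numerical problems, \emph{J. Comput. System Sci.} 47 (1993), 549--595.
\bibitem{BEOVW} M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy and A.~Wassermann,
Existence of $q$-analogs of Steiner systems, \emph{Forum Math. Pi} 4 (2016), e7.
\bibitem{BKKL} M.~Braun, M.~Kiermaier, A.~Kohnert and R.~Laue, Large sets of subspace
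designs, arXiv:1411.7181.
\bibitem{BKKNW} M.~Buratti, M.~Kiermaier, S.~Kurz, A.~Naki\'c and A.~Wassermann,
$q$-analogs of group divisible designs, arXiv:1804.11172.
\bibitem{BN} M.~Buratti and A.~Naki\'c, Designs over finite fields by difference methods,
arXiv:1808.06657.
\bibitem{DP} M.~Delcourt and L.~Postle, Refined absorption: a new proof of the existence
conjecture, arXiv:2402.17855.
\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings,
\emph{Combin. Probab. Comput.} 29 (2020), 868--885; arXiv:1907.09946.
\bibitem{FY} A.~Frumkin and A.~Yakir, Rank of inclusion matrices and modular representation
theory, \emph{Israel J. Math.} 71 (1990), 309--320.
\bibitem{Gab} E.~M.~Gabidulin, Theory of codes with maximum rank distance,
\emph{Problems Inform. Transmission} 21 (1985), 1--12.
\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, The existence of designs via
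iterative absorption: hypergraph $F$-designs for arbitrary $F$,
\emph{Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{Jam} G.~D.~James, \emph{Representations of General Linear Groups},
Cambridge University Press, 1984.
\bibitem{Kan} W.~M.~Kantor, On incidence matrices of finite projective and affine spaces,
\emph{Math. Z.} 124 (1972), 315--318.
\bibitem{KS} T.~Kaufman and M.~Sudan, Algebraic property testing: the role of invariance,
\emph{Proc. 40th STOC} (2008), 403--412.
\bibitem{Kee} P.~Keevash, A short proof of the existence of designs, arXiv:2411.18291.
\bibitem{KSS} P.~Keevash, A.~Sah and M.~Sawhney, The existence of subspace designs,
arXiv:2212.00870.
\bibitem{RCS} D.~K.~Ray-Chaudhuri and N.~M.~Singhi, $q$-analogues of $t$-designs and their
existence, \emph{Linear Algebra Appl.} 114/115 (1989), 57--68.
\bibitem{WZW} Y.~Wu, J.~Zhou and X.~Wang, New infinite families of $q$-analogs of group
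divisible designs with arbitrary block dimension, arXiv:2604.23558.
\end{thebibliography}

\end{document}
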